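\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Polynomial chaos and Wiener chaos]{A short Fourier proof of the convergence\\
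of polynomial chaos to Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polynomial Chaos, Wiener Chaos, White Noise, Continuum Limit}
\subjclass[2020]{Primary: 60F05; Secondary: 60H05, 82B44}

\begin{abstract}
Caravenna, Sun and Zygouras gave a general criterion for multi-linear
polynomials of independent random variables to converge to a Wiener chaos
expansion. We prove their theorem, under the original hypotheses, by the
characteristic function computation behind the central limit theorem.
The key observation is that a Fourier coefficient of a multi-linear polynomial
is, up to an explicit factor, the value of the same polynomial at a deterministic
point. This treats all degrees at once, and it requires no Lindeberg principle,
no hypercontractivity and no approximation of the kernels by step functions.
We also obtain the $L^{2-}$ version of the theorem, through an explicit
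change of measure.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main convergence result of Caravenna, Sun and
Zygouras \cite[Theorem~2.3]{CSZ17}. Independent random variables are attached to
small cells of $\R^d$, and one forms a multi-linear polynomial of them. The
theorem says that, if the rescaled coefficients converge in $L^2$, then the
polynomial converges in distribution to a Wiener chaos expansion. The scaling
limits found in \cite{CSZ17} for the pinning, directed polymer and random field
Ising models are all deduced from it. Our aim is to give a short proof.

We begin with the earlier approaches and the idea of ours.
Section~\ref{sec:statements} contains the statements. The main theorem is proved
in Section~\ref{sec:proof}, and its $L^{2-}$ version
\cite[Theorem~2.5]{CSZ17} in Section~\ref{sec:proof2}. No result of
\cite{CSZ17} is assumed.

\subsection{Earlier approaches}

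The proof in \cite{CSZ17}, the only one we know that covers the full statement,
replaces the variables by Gaussians one at a time. It extends the Lindeberg
principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO10}, and it combines
hypercontractivity with a mean-preserving truncation of the variables.

For centered variables on regular lattices there is a classical route, see
Surgailis \cite{S82}, the book \cite[Chapter~14]{GKS12}, and Alberts, Khanin and
Quastel \cite{AKQ14}. In each degree one approximates the kernel by off-diagonal
step functions, discretizes these, and applies the central limit theorem.
Approximation of the kernels also underlies the recent heavy-tailed theory of
Gomez \cite{G26}.

The work closest to ours is that of Bender and Parczewski \cite{BP18}, on
random walks with i.i.d.\ centered steps that are coupled so as to converge to a
Brownian motion. They obtain $L^2$ convergence of discrete chaos expansions from
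the convergence of their norms and of their inner products with the discrete Wick
exponentials $\prod_x(1+a_x\eta_x)$. (Such products were used for symmetric
statistics by Dynkin and Mandelbaum \cite{DM83}.) This requires a limit theorem
for the test variables themselves, which they prove by a truncation, an expansion
of the logarithm and a law of large numbers.

\subsection{Strategy of the proof}

We keep from \cite{BP18} the principle of testing against exponentials and
comparing norms, but we use the test variables
$\ee^{\ii a\cdot\eta}$, where $a\cdot\eta=\sum_x a_x\eta_x$. The mean of a
multi-linear polynomial $\Phi$ under a product measure is the value of $\Phi$ at
the vector of means. This remains true for complex product measures, so that for
independent variables $\eta_x$
\begin{equation}\label{eq:idea}
  \E\big[\Phi(\eta)\,\ee^{\ii a\cdot\eta}\big]
  =\E\big[\ee^{\ii a\cdot\eta}\big]\,\Phi(m),
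  \qquad
  m_x:=\frac{\E[\eta_x\ee^{\ii a_x\eta_x}]}{\E[\ee^{\ii a_x\eta_x}]}.
\end{equation}
If the $\eta_x$ are centered with unit variance and the $a_x$ are small, then
$m_x\approx\ii a_x$. The right hand side is then close to
$\ee^{-|a|^2/2}\Phi(\ii a)$, which is the formula for a Wiener chaos.
Second moments do not depend on the law of $\eta$ either. Hence
\emph{a trigonometric polynomial that approximates the limit in $L^2$ approximates
the discrete chaos equally well}, and convergence in distribution follows.

\subsection{Discussion}\leavevmode

\step{1. (What is saved).}
The only estimate on the laws of the variables is a second order Taylor expansion
of their characteristic functions. Since our test variables are bounded and
form a group, this expansion also takes the place of the coupling and of the
auxiliary limit theorem in \cite{BP18}. The central limit theorem is not an
input; it comes out of the same computation.

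\step{2. (Shape of the cells).}
The theorem asks that the cells have small volume, but not small diameter.
For example, one may cut $\R$ into intervals of length $1/N$, and merge each
interval in $[2n,2n+1)$, $n\in\mathbb Z$, with its translate by $1$. Then
$\ind_{[0,1)}$ stays at $L^2$ distance $1/\sqrt2$ from the functions that are
constant on cells. Arguments that discretize step functions therefore need
further work to reach the full statement. In our proof the shape of the cells
plays no role.

\step{3. (Non-zero means).}
Here we use two ideas from \cite{CSZ17}. One is the Cauchy--Schwarz bound of
their Lemma~4.1, which we prove in Lemma~\ref{lem:shift} in a form that serves the
discrete and the continuum chaos together. The other, needed only in the $L^{2-}$
case, is to center the variables by a change of measure, possibly confined to a
half-line, and to apply H\"older's inequality. The implicitly defined exponential
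tilt of \cite[Appendix~B]{CSZ17} is replaced by the explicit density
\eqref{eq:rho}.

\step{4. (Limitations).}
Our argument gives no rate of convergence. It bypasses the quantitative
Lindeberg principles \cite[Theorems~2.6 and~2.8]{CSZ17} and does not reprove them.

\section{From polynomial to Wiener chaos: setting and statements}
\label{sec:statements}

We write $\|\cdot\|$ for the norm of $L^2((\R^d)^k)$, and
$\langle f,g\rangle:=\int fg$, without complex conjugation. If $f$ has more
variables than $g$, only the last ones are integrated. Functions are real unless
stated otherwise.

\subsection{White noise}

A \emph{kernel} is a sequence $\phi=(\phi_k)_{k\ge0}$ of symmetric functions
$\phi_k\in L^2((\R^d)^k)$, the component $k=0$ being a number. For $r\ge1$, let
$\cF_r$ be the Hilbert space of kernels with
\[
  \|\phi\|_r^2:=\sum_{k\ge0}\frac{r^k}{k!}\,\|\phi_k\|^2<\infty .
\]
The superscripts $\le\ell$ and $>\ell$ indicate that only those degrees are kept.
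For $\phi\in\cF_1$ and a complex $g\in L^2(\R^d)$, set
\[
  \phi[g]:=\sum_{k\ge0}\frac1{k!}\,\langle\phi_k,g^{\otimes k}\rangle .
\]
The $k$-th term is continuous and bounded by $\|\phi\|_1\|g\|^k/\sqrt{k!}$, so
$\phi[g]$ is \emph{jointly continuous} in $(\phi,g)$.

Let $W=(W(f))_{f\in L^2(\R^d)}$ be white noise, with multiple Wiener--It\^o
integrals $W^{\otimes k}$. The \emph{Wiener chaos expansion} with kernel
$\phi\in\cF_1$ is $\cW(\phi):=\sum_k\frac1{k!}W^{\otimes k}(\phi_k)$. We use three
textbook facts, see \cite[Chapters~2, 3 and~7]{J97}:
\begin{gather}
  \E[\cW(\phi)^2]=\|\phi\|_1^2, \label{eq:ito}\\
  \E\big[\cW(\phi)\,\ee^{\ii W(f)}\big]=\ee^{-\|f\|^2/2}\,\phi[\ii f],
  \label{eq:fourierW}\\
  \text{the variables $\ee^{\ii W(f)}$ span a dense subspace of complex
  $L^2(\sigma(W))$.}\label{eq:dense}
\end{gather}
The first is the It\^o isometry. The second follows from it and from the expansion
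$\ee^{\ii W(f)}=\ee^{-\|f\|^2/2}\sum_k\frac{\ii^k}{k!}W^{\otimes k}(f^{\otimes k})$.
The third comes from the uniqueness of Fourier transforms.

\subsection{Polynomial chaos}

Let $\T$ be a countable set. Real coefficients $\psi(I)$, indexed by the finite
sets $I\subseteq\T$, define a formal multi-linear polynomial
\[
  \Psi(z):=\sum_I\psi(I)\,z^I,\qquad z^I:=\prod_{x\in I}z_x .
\]
For independent variables $\zeta=(\zeta_x)_{x\in\T}$, the \emph{polynomial chaos
expansion} $\Psi(\zeta)$ is the limit in probability of
$\sum_{I\subseteq\Lambda}\psi(I)\zeta^I$ along finite sets $\Lambda\uparrow\T$.
It is \emph{well defined} if this limit exists and is the same for all such
sequences. If the variables are centered with unit variance, the monomials are
orthonormal, and the limit exists in $L^2$ as soon as $\sum_I\psi(I)^2<\infty$.

Suppose that $\R^d$ is partitioned into Borel cells $(\cC(x))_{x\in\T}$ of a common
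volume $v\in(0,\infty)$. The functions $e_x:=v^{-1/2}\ind_{\cC(x)}$ are
orthonormal. We embed vectors $\mu=(\mu(x))_{x\in\T}$ and coefficients $\psi$ in
the continuum by
\[
  \bar\mu:=\sum_x\mu(x)\,e_x,\qquad
  \bar\psi_k:=\sum_{x_1,\dots,x_k\text{ distinct}}
  \psi(\{x_1,\dots,x_k\})\,e_{x_1}\otimes\dots\otimes e_{x_k}.
\]
These are the piecewise constant extensions of $v^{-1/2}\mu(x)$ and
$v^{-|I|/2}\psi(I)$ used in \cite{CSZ17}. Since a set of size $k$ has $k!$
orderings,
\begin{equation}\label{eq:dictionary}
  \|\bar\psi\|_r^2=\sum_I r^{|I|}\psi(I)^2,\qquad
  \bar\psi[g]=\Psi\big((\langle g,e_x\rangle)_{x\in\T}\big).
\end{equation}
The last series converges absolutely when $\bar\psi\in\cF_1$, because
$\sum_I|z^I|^2\le\exp(\sum_x|z_x|^2)$.

\subsection{The convergence theorems}

For each $\delta\in(0,1)$ we are given the following objects.
\begin{itemize}
\item A partition $(\cC_\delta(x))_{x\in\T_\delta}$ as above, whose cells have
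volume $v_\delta$. We assume that $v_\delta\to0$ as $\delta\downarrow0$.
\item Independent variables $\zeta_\delta=(\zeta_{\delta,x})_{x\in\T_\delta}$, with
means $\mu_\delta(x)$ and a common variance $\sigma_\delta^2$. We assume that the
family $((\zeta_{\delta,x}-\mu_\delta(x))^2)_{\delta,x}$ is uniformly integrable.
\item A formal multi-linear polynomial $\Psi_\delta$ with coefficients
$\psi_\delta$.
\end{itemize}
The hypotheses below are asymptotic, so all assertions refer to small enough
$\delta$.

\begin{theorem}[$L^2$ case; {\cite[Theorem~2.3]{CSZ17}}]\label{th:main}
Suppose that, as $\delta\downarrow0$:
\begin{enumerate}
\item[(i)] $\sigma_\delta\to\sigma_0\in(0,\infty)$, and $\bar\mu_\delta\to\mu_0$
in $L^2(\R^d)$;
\item[(ii)] for some kernel $\psi_0$ and every $k\ge0$, we have
$\bar\psi_{\delta,k}\to\psi_{0,k}$ in $L^2((\R^d)^k)$;
\item[(iii)] there is $\eps>0$, with $\eps=0$ allowed when $\mu_\delta\equiv0$,
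such that
\[
  \lim_{\ell\to\infty}\limsup_{\delta\downarrow0}
  \sum_{|I|>\ell}(1+\eps)^{|I|}\sigma_\delta^{2|I|}\psi_\delta(I)^2=0 .
\]
\end{enumerate}
Then $\Psi_\delta(\zeta_\delta)$ is well defined, and
\begin{equation}\label{eq:limit}
  \Psi_\delta(\zeta_\delta)\xrightarrow[\delta\downarrow0]{d}
  \Psi_0:=\sum_{k\ge0}\frac1{k!}\int_{(\R^d)^k}\psi_{0,k}(y_1,\dots,y_k)
  \prod_{j=1}^k\big(\sigma_0W(\dd y_j)+\mu_0(y_j)\,\dd y_j\big).
\end{equation}
This series converges in $L^2$, and
$\E[\Psi_\delta(\zeta_\delta)^2]\to\E[\Psi_0^2]$. Under any coupling for which
\eqref{eq:limit} holds almost surely, it also holds in $L^2$. Finitely many
families of polynomials in $\zeta_\delta$, each satisfying \textup{(ii)} and
\textup{(iii)}, converge jointly.
\end{theorem}

\begin{remark}
As in \cite{CSZ17}, the $k$-th term of \eqref{eq:limit} is defined by multiplying
out the product. It equals
\begin{equation}\label{eq:kth}
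  \sum_{j+l=k}\frac{\sigma_0^j}{j!\,l!}\,
  W^{\otimes j}\big(\langle\psi_{0,k},\mu_0^{\otimes l}\rangle\big).
\end{equation}
By the Cameron--Martin theorem \cite[Theorem~14.1]{J97}, these terms have the same
joint law as the variables $\frac1{k!}\sigma_0^kW^{\otimes k}(\psi_{0,k})$ under
$\ee^{W(\nu)-\|\nu\|^2/2}\,\dd\bbP$, where $\nu=\mu_0/\sigma_0$. This is the second
description of $\Psi_0$ given in \cite{CSZ17}. We will not need it.
\end{remark}

\begin{theorem}[$L^{2-}$ case; {\cite[Theorem~2.5]{CSZ17}}]\label{th:second}
Suppose that \textup{(i)} and \textup{(ii)} hold, that the limit in \textup{(iii)}
vanishes for $\eps=0$, and that $s_\delta:=\sup_x|\mu_\delta(x)|\to0$. Suppose also
that one of the following holds:
\begin{enumerate}
\item[(a)] for both signs, $\bbP(\pm\zeta_{\delta,x}>0)$ and
$\Var(\zeta_{\delta,x}\mid\pm\zeta_{\delta,x}>0)$ are bounded away from zero,
uniformly in $\delta$ and $x$;
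\item[(b)] for every $C>0$,
$\ \lim_{\delta\downarrow0}\sum_{|I|>1/s_\delta}
\ee^{Cs_\delta|I|}\sigma_\delta^{2|I|}\psi_\delta(I)^2=0$.
\end{enumerate}
Then $\Psi_\delta(\zeta_\delta)$ is well defined and \eqref{eq:limit} holds, jointly
for finitely many such families. For every $p\in(0,2)$, the series in
\eqref{eq:limit} converges in $L^p$ and
$\E|\Psi_\delta(\zeta_\delta)|^p\to\E|\Psi_0|^p$.
\end{theorem}

\section{Proof of the convergence in the $L^2$ case}\label{sec:proof}

We first treat centered variables, and then absorb the means into the kernels.
The index $\delta$ is often dropped from quantities attached to a site $x$.

\begin{proposition}[Centered case]\label{prop:centered}
For each $\delta$, let $\eta_\delta=(\eta_{\delta,x})_{x\in\T_\delta}$ be independent
centered variables of unit variance, with $(\eta_{\delta,x}^2)_{\delta,x}$ uniformly
integrable. Let $\Phi_\delta$ have coefficients $\phi_\delta$ such that
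$\bar\phi_\delta\to\phi$ in $\cF_1$. Then $X_\delta:=\Phi_\delta(\eta_\delta)$
converges in distribution to $X:=\cW(\phi)$, jointly for finitely many such
families of polynomials, and $\E[X_\delta^2]\to\E[X^2]$.
\end{proposition}

\begin{proof}
By orthonormality and \eqref{eq:ito}, we have
$\E[X_\delta^2]=\|\bar\phi_\delta\|_1^2\to\|\phi\|_1^2=\E[X^2]$.

Take $W$ independent of $\eta_\delta$. For $f\in L^2(\R^d)$, define
\[
  a_x:=\langle f,e_x\rangle,\qquad f^\perp:=f-\sum_xa_xe_x,\qquad
  W_\delta(f):=\sum_xa_x\eta_x+W(f^\perp).
\]
Then $W_\delta$ is linear in $f$, and $\sum_xa_x^2+\|f^\perp\|^2=\|f\|^2$. For fixed
$f$ we have $\sup_x|a_x|\to0$, because $a_x^2\le\int_{\cC_\delta(x)}f^2$ and
$v_\delta\to0$.

\step{Step 1 (Taylor expansion).}
Let $\chi_x(t):=\E[\ee^{\ii t\eta_x}]$. For every $M>0$,
\[
  |\chi_x''(t)+1|\le\E\big[\eta_x^2\,|\ee^{\ii t\eta_x}-1|\big]
  \le M|t|+2\,\E\big[\eta_x^2\ind_{\{|\eta_x|>M\}}\big].
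\]
By uniform integrability, $\chi_x''(t)\to-1$ as $t\to0$, uniformly in $\delta$ and
$x$. Integrating, we get with the same uniformity
\begin{equation}\label{eq:taylor}
  \chi_x'(t)=-t+o(t),\qquad \chi_x(t)=\ee^{-t^2/2}+o(t^2).
\end{equation}
Characteristic functions are bounded by $1$, so
\[
  \Big|\prod_x\chi_x(a_x)-\prod_x\ee^{-a_x^2/2}\Big|
  \le\sum_x\big|\chi_x(a_x)-\ee^{-a_x^2/2}\big|\le o(1)\,\|f\|^2 .
\]
Multiplying by $\ee^{-\|f^\perp\|^2/2}$ gives
\begin{equation}\label{eq:clt}
  \E\big[\ee^{\ii W_\delta(f)}\big]\longrightarrow\ee^{-\|f\|^2/2}
  =\E\big[\ee^{\ii W(f)}\big].
\end{equation}

\step{Step 2 (Fourier coefficients).}
For small $\delta$, no $\chi_x(a_x)$ vanishes. Let
$m_x:=-\ii\chi_x'(a_x)/\chi_x(a_x)$, as in \eqref{eq:idea}. By \eqref{eq:taylor},
$|m_x-\ii a_x|\le o(1)|a_x|$ uniformly in $x$. Therefore
\[
  g_\delta:=\ii f+\sum_x(m_x-\ii a_x)\,e_x
  \qquad\text{satisfies}\qquad
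  \|g_\delta-\ii f\|\to0,\quad\langle g_\delta,e_x\rangle=m_x .
\]
By independence,
$\E[\eta^I\ee^{\ii W_\delta(f)}]=\E[\ee^{\ii W_\delta(f)}]\,m^I$ for every finite
$I$. We multiply by $\phi_\delta(I)$ and sum over $I$, using $L^2$ convergence on
the left and \eqref{eq:dictionary} on the right. This yields
\begin{equation}\label{eq:key}
  \E\big[X_\delta\,\ee^{\ii W_\delta(f)}\big]
  =\E\big[\ee^{\ii W_\delta(f)}\big]\,\bar\phi_\delta[g_\delta]
  \longrightarrow\ee^{-\|f\|^2/2}\,\phi[\ii f]
  =\E\big[X\,\ee^{\ii W(f)}\big],
\end{equation}
where we used \eqref{eq:clt}, the joint continuity of $\phi[g]$, and
\eqref{eq:fourierW}.

\step{Step 3 (Conclusion).}
Given $c_1,\dots,c_n\in\mathbb C$ and $f_1,\dots,f_n\in L^2(\R^d)$, set
\[
  F:=\sum_jc_j\ee^{\ii W(f_j)},\qquad F_\delta:=\sum_jc_j\ee^{\ii W_\delta(f_j)} .
\]
By \eqref{eq:clt}, linearity and L\'evy's continuity theorem,
$(W_\delta(f_j))_j$ converges in distribution to $(W(f_j))_j$. Hence $F_\delta$
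converges in distribution to $F$. Moreover,
\[
  \E|X_\delta-F_\delta|^2=\E[X_\delta^2]
  -2\operatorname{Re}\sum_jc_j\,\E\big[X_\delta\ee^{\ii W_\delta(f_j)}\big]
  +\sum_{j,k}c_j\overline{c_k}\,\E\big[\ee^{\ii W_\delta(f_j-f_k)}\big],
\]
which tends to $\E|X-F|^2$ by \eqref{eq:clt} and \eqref{eq:key}. For every bounded
$1$-Lipschitz function $G:\mathbb C\to\R$, we deduce that
\[
  \limsup_{\delta\downarrow0}\big|\E[G(X_\delta)]-\E[G(X)]\big|
  \le2\,\|X-F\|_{L^2}.
\]
By \eqref{eq:dense}, the right hand side can be made arbitrarily small. For
$N$ families, choose one $F$ for each and let $G$ be a function on $\mathbb C^N$.
\end{proof}

To deal with the means, we define for $\mu\in L^2(\R^d)$ the \emph{shifted kernel}
$S_\mu\psi$ by
\begin{equation}\label{eq:shift}
  (S_\mu\psi)_j:=\sum_{l\ge0}\frac1{l!}\,\langle\psi_{j+l},\mu^{\otimes l}\rangle,
  \qquad j\ge0 .
\end{equation}

\begin{lemma}[Continuity of the shift]\label{lem:shift}
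For $\eps>0$, the map $(\mu,\psi)\mapsto S_\mu\psi$ is well defined and continuous
from $L^2(\R^d)\times\cF_{1+\eps}$ to $\cF_1$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
  \|(S_\mu\psi)_j\|^2
  \le\Big(\sum_l\frac{\|\mu\|^l}{l!}\|\psi_{j+l}\|\Big)^2
  \le\ee^{\|\mu\|^2/\eps}\sum_l\frac{\eps^l}{l!}\|\psi_{j+l}\|^2 .
\]
Divide by $j!$ and sum over $j$. The binomial formula gives
$\|S_\mu\psi\|_1^2\le\ee^{\|\mu\|^2/\eps}\|\psi\|_{1+\eps}^2$. The linear operators
$S_\mu$ are thus bounded, locally uniformly in $\mu$, and it suffices to check
continuity in $\mu$ for a dense set of $\psi$. If $\psi$ has finite degree, then
$S_\mu\psi$ is a finite sum of bounded multi-linear expressions in $\mu$, so it is
continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Divide $\zeta_\delta$ by $\sigma_\delta$ and $\mu_0$ by $\sigma_0$, and multiply
$\psi_\delta(I)$ by $\sigma_\delta^{|I|}$ and $\psi_{0,k}$ by $\sigma_0^k$. This
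reduces the theorem to the case $\sigma_\delta=\sigma_0=1$. By (ii) and Fatou's
lemma, $\|\psi_0^{>\ell}\|_{1+\eps}\le\liminf_\delta
\|\bar\psi_\delta^{>\ell}\|_{1+\eps}$. Hence, by (ii), (iii) and
\eqref{eq:dictionary}, we have $\psi_0\in\cF_{1+\eps}$ and
\[
  \limsup_{\delta\downarrow0}\|\bar\psi_\delta-\psi_0\|_{1+\eps}
  \le2\limsup_{\delta\downarrow0}\|\bar\psi_\delta^{>\ell}\|_{1+\eps}
  \xrightarrow[\ell\to\infty]{}0 .
\]
If $\mu_\delta\equiv0$, Proposition~\ref{prop:centered} applies directly.

Otherwise $\eps>0$. Set $\eta_\delta:=\zeta_\delta-\mu_\delta$ and
$\phi_\delta(J):=\sum_{I\supseteq J}\psi_\delta(I)\,\mu_\delta^{I\setminus J}$. Then
$\bar\phi_\delta=S_{\bar\mu_\delta}\bar\psi_\delta$, since the factor $1/l!$ in
\eqref{eq:shift} cancels the orderings of $I\setminus J$. We claim that
\begin{equation}\label{eq:recenter}
  \Psi_\delta(\zeta_\delta)=\Phi_\delta(\eta_\delta),\qquad
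  \Psi_0=\cW(S_{\mu_0}\psi_0).
\end{equation}
When $\psi_\delta$ is restricted to the subsets of a finite set $\Lambda$, the first
identity is the expansion of the products $(\eta_\delta+\mu_\delta)^I$. When
$\psi_0$ is replaced by $\psi_0^{\le\ell}$, the second is \eqref{eq:kth} summed over
$k\le\ell$. As $\Lambda\uparrow\T_\delta$ and $\ell\to\infty$, these restricted
kernels converge in $\cF_{1+\eps}$ to the full ones, so the right hand sides
converge in $L^2$ by Lemma~\ref{lem:shift}. This shows that the series defining
$\Psi_\delta(\zeta_\delta)$ and $\Psi_0$ converge in $L^2$, and it proves
\eqref{eq:recenter}.

By Lemma~\ref{lem:shift} again, $\bar\phi_\delta\to S_{\mu_0}\psi_0$ in $\cF_1$.
Proposition~\ref{prop:centered} now gives \eqref{eq:limit}, its joint version, and
the convergence of second moments. Finally, almost sure convergence together with
convergence of the $L^2$ norms implies convergence in $L^2$.
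\end{proof}

\begin{remark}
Step~3 also shows that \eqref{eq:limit} holds jointly with the convergence of
$(W_\delta(f_j))_{j\le n}$ to $(W(f_j))_{j\le n}$. Furthermore, we only used that the
$e_x$ are orthonormal and that $\sup_x|\langle f,e_x\rangle|\to0$ for each $f$.
Theorem~\ref{th:main} therefore holds for any such system, for instance for cells
of unequal but uniformly vanishing volumes.
\end{remark}

\section{Proof of the convergence in the $L^{2-}$ case}\label{sec:proof2}

Theorem~\ref{th:main} covers the terms of bounded degree, so we only need an $L^p$
bound on the others. It comes from the following change of measure.

\begin{lemma}[Centering density]\label{lem:tilt}
Consider a family of random variables of unit variance whose squares are uniformly
integrable. There is $K<\infty$ such that, for each $\zeta$ in the family, with mean
$\mu$, some function $\rho$ of $\zeta$ satisfies
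\[
  |\rho-1|\le K|\mu|,\qquad\E[\rho]=1,\qquad\E[\rho\zeta]=0,\qquad
  \E[\rho\zeta^2]\le(1+K|\mu|)(1+\mu^2).
\]
If the family satisfies condition \textup{(a)} of Theorem~\ref{th:second}, one can
also ensure that $\E[\rho\zeta^2]\le1+\mu^2$.
\end{lemma}

\begin{proof}
For $\mu=0$ take $\rho=1$. Otherwise, let $A:=\{\mu\zeta>0\}$ if (a) holds, and let
$A$ be the whole space if not. In both cases $\bbP(A)\Var(\zeta\mid A)\ge2c$, for
some $c>0$ that depends only on the family. Put
\[
  h:=\max\{-M,\min\{\zeta,M\}\},\qquad u:=\big(h-\E[h\mid A]\big)\ind_A .
\]
By uniform integrability we can fix $M$, the same for the whole family, such that
\[
  \E[u\zeta]=\bbP(A)\Cov(h,\zeta\mid A)
  \ge2c-\|\zeta-h\|_{L^2}\|\zeta\|_{L^2}\ge c .
\]
Since $\E[u]=0$, $|u|\le2M$ and $\E[\zeta^2]=1+\mu^2$, the choice
\begin{equation}\label{eq:rho}
  \rho:=1-\frac{\mu\,u}{\E[u\zeta]}
\end{equation}
has the four required properties, with $K=2M/c$. Under (a), both $\mu h$ and
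$\zeta^2$ are non-decreasing functions of $|\zeta|$ on $A$. Hence
$\mu\,\E[u\zeta^2]=\bbP(A)\Cov(\mu h,\zeta^2\mid A)\ge0$, that is,
$\E[\rho\zeta^2]\le\E[\zeta^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
It is enough to consider $p\in[1,2)$. We normalize the variances to $1$ as before,
but keep the original value of $s_\delta$, so that now
$\sup_x|\mu_\delta(x)|=O(s_\delta)$. For small $\delta$, Lemma~\ref{lem:tilt} applies
to the variables $\zeta_{\delta,x}$. It gives densities
$\rho_x\in[\frac12,\frac32]$ with
$\E[\rho_x\zeta_x^2]\le\theta_\delta\,(1+\mu_\delta(x)^2)$, where $\theta_\delta:=1$
under (a), and $\theta_\delta:=\ee^{Cs_\delta}$ for a suitable $C$ under (b). In both
cases
\begin{equation}\label{eq:tail}
  \tau_\ell:=\limsup_{\delta\downarrow0}
  \sum_{|I|>\ell}\theta_\delta^{|I|}\psi_\delta(I)^2
  \xrightarrow[\ell\to\infty]{}0 .
\end{equation}
Under (a), this is (iii) with $\eps=0$. Under (b), the sets with $|I|>1/s_\delta$
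are negligible, and the other sets have $\theta_\delta^{|I|}\le\ee^C$, so (iii)
again suffices.

\step{Step 1 (An $L^p$ bound).}
Let $\Phi$ be a multi-linear polynomial, with coefficients $\phi$, in the variables
of a finite set $\Lambda\subseteq\T_\delta$. Set $R:=\prod_{x\in\Lambda}\rho_x$. Under
$R\,\dd\bbP$ the variables $(\zeta_x)_{x\in\Lambda}$ are independent and centered, so
\[
  \E\big[R\,\Phi(\zeta_\delta)^2\big]
  =\sum_I\phi(I)^2\prod_{x\in I}\E[\rho_x\zeta_x^2]
  \le\ee^{\|\bar\mu_\delta\|^2}\sum_I\theta_\delta^{|I|}\phi(I)^2 .
\]
Let $q:=p/(2-p)$. On $[\frac12,\frac32]$ we have $t^{-q}\le1-q(t-1)+c_q(t-1)^2$ for
some constant $c_q$, whence $\E[R^{-q}]\le\exp(c_qK^2\|\bar\mu_\delta\|^2)$. Since
$\|\bar\mu_\delta\|$ is bounded by (i), H\"older's inequality gives
\begin{equation}\label{eq:Lp}
  \|\Phi(\zeta_\delta)\|_{L^p}^2
  \le\E[R^{-q}]^{1/q}\,\E\big[R\,\Phi(\zeta_\delta)^2\big]
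  \le C_p\sum_I\theta_\delta^{|I|}\phi(I)^2,
\end{equation}
with $C_p$ independent of $\delta$ and $\Lambda$. By the Cauchy criterion, every
formal polynomial for which the last sum is finite defines a chaos expansion that
converges in $L^p$ and satisfies \eqref{eq:Lp}. By (ii) and \eqref{eq:tail}, this
includes $\Psi_\delta$ for small $\delta$.

\step{Step 2 (Conclusion).}
Let $\Psi_0^{\le\ell}$ denote the partial sums in \eqref{eq:limit}.
Theorem~\ref{th:main} applies to $\Psi_\delta^{\le\ell}$, and to
$\Psi_\delta^{\le n}-\Psi_\delta^{\le\ell}$ for $n>\ell$, because (iii) is trivial in
bounded degree. From \eqref{eq:Lp}, and from Fatou's lemma for convergence in
distribution, we get
\[
  \limsup_{\delta\downarrow0}
  \|\Psi_\delta(\zeta_\delta)-\Psi_\delta^{\le\ell}(\zeta_\delta)\|_{L^p}^2
  \le C_p\tau_\ell,
  \qquad
  \|\Psi_0^{\le n}-\Psi_0^{\le\ell}\|_{L^p}^2\le C_p\tau_\ell .
\]
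The second bound shows that the series for $\Psi_0$ converges in $L^p$. For each
$\ell$, the variable $\Psi_\delta^{\le\ell}(\zeta_\delta)$ converges in distribution
to $\Psi_0^{\le\ell}$, jointly for finitely many families. Letting $\ell\to\infty$
and using the first bound, we obtain \eqref{eq:limit} and its joint version.
Lastly, \eqref{eq:Lp} bounds $\Psi_\delta(\zeta_\delta)$ in $L^{p'}$ for
$p<p'<2$, uniformly in small $\delta$. Thus $|\Psi_\delta(\zeta_\delta)|^p$ is
uniformly integrable, and its mean converges to $\E|\Psi_0|^p$.
\end{proof}

\begin{thebibliography}{MOO10}

\bibitem[AKQ14]{AKQ14}
T.~Alberts, K.~Khanin and J.~Quastel,
\emph{The intermediate disorder regime for directed polymers in dimension $1+1$},
Ann. Probab. \textbf{42} (2014), 1212--1256.

\bibitem[BP18]{BP18}
C.~Bender and P.~Parczewski,
\emph{Discretizing Malliavin calculus},
Stochastic Process. Appl. \textbf{128} (2018), 2489--2537; arXiv:1602.08858.

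\bibitem[CSZ17]{CSZ17}
F.~Caravenna, R.~Sun and N.~Zygouras,
\emph{Polynomial chaos and scaling limits of disordered systems},
J. Eur. Math. Soc. \textbf{19} (2017), 1--65; arXiv:1312.3357.

\bibitem[DM83]{DM83}
E.~B.~Dynkin and A.~Mandelbaum,
\emph{Symmetric statistics, Poisson point processes, and multiple Wiener integrals},
Ann. Statist. \textbf{11} (1983), 739--745.

\bibitem[GKS12]{GKS12}
L.~Giraitis, H.~L.~Koul and D.~Surgailis,
\emph{Large Sample Inference for Long Memory Processes},
Imperial College Press, 2012.

\bibitem[G26]{G26}
G.~Gomez,
\emph{Disordered systems and (subcritical) polynomial chaos with heavy-tail disorder},
arXiv:2602.04429 (2026).

\bibitem[J97]{J97}
S.~Janson,
\emph{Gaussian Hilbert Spaces},
Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz,
\emph{Noise stability of functions with low influences: invariance and optimality},
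Ann. of Math. \textbf{171} (2010), 295--341.

\bibitem[S82]{S82}
D.~Surgailis,
\emph{Zones of attraction of self-similar multiple integrals},
Lithuanian Math. J. \textbf{22} (1982), 327--340.

\end{thebibliography}

\end{document}
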